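# The Secure Degrees of Freedom of Massive MIMO against an Arbitrary Active Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the downlink secrecy sum capacity of a time-division duplex massive MIMO cell grows with the number $N$ of base station antennas when a full-duplex eavesdropper attacks it. The cell has $K$ users and coherence blocks of $T$ symbols, and the eavesdropper has $N_e$ antennas. The legitimate terminals may run any interactive protocol on the usual uplink–downlink frame, and they share a key of vanishing rate. The eavesdropper may use any adaptive strategy of bounded energy. For Rayleigh fading we prove that the capacity is $d\log N+O(\log\log N)$, and we give $d$ explicitly for all $K$, $T$ and $N_e$. The capacity is unbounded if and only if $N_e<T$. For $K\le T/2$ and $N_e\le T$, the attack causes no loss in $d$ if and only if $K^2\ge N_e(2T-N_e)$. The optimal design needs no orthogonality of correlation matrices and no knowledge of the eavesdropper's correlation.

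## I. Introduction

A massive multiple-input multiple-output (MIMO) base station (BS) learns its downlink channels from uplink pilots [1]. With $K\le T/2$ users and coherence blocks of $T$ symbols, orthogonal pilots give a sum rate that grows like $K(1-K/T)\log N$ [2]. Training is also the weak point of the system. An eavesdropper who transmits during the uplink draws the downlink beams towards herself [3].

Wu, Schober, Ng, Xiao and Caire [4] analyzed this attack for correlated fading and a multi-antenna eavesdropper. They showed that the loss disappears when the correlation matrices of the users and the eavesdropper are orthogonal. Their eavesdropper replays a known pilot, and her correlation matrix is known at the BS. For independent fading, their matched filter design can fail once her received pilot is stronger than the user's.

Basciftci, Koksal and Ashikhmin [5] measured secure degrees of freedom as the coefficient of $\log N$. In their model, an attack on public pilots reduces this coefficient to zero. They restored it by hiding the pilot assignment with a key, using a number of pilots that grows with $N$. The data-aided scheme of [6] obtains logarithmic growth when the uplink length tends to infinity and the received powers differ. Random training [7] and key agreement [8] are further defenses. The theory of arbitrarily varying wiretap channels [9], [10] allows general attacks, but it concerns one-way links whose jammer does not use the eavesdropped signal.

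These works leave the basic question open. For a finite coherence time, what is the best rate that any protocol can guarantee against every attack? This paper answers it to first order in $\log N$. The contributions are as follows.

1. We prove an upper bound for all interactive protocols, even with cooperating users. It identifies a worst-case attack, in which the eavesdropper randomizes the Gram matrix of her uplink signal.
2. We give a design that meets this bound within $O(\log\log N)$ against every adaptive attack. The users embed secret data in their pilots, and the BS turns this data into keys for the streams that it cannot hide.
3. We obtain exact conditions for unbounded secrecy capacity and for the absence of any first-order loss.

Several ingredients come from earlier work. Secret rotations of the time axis were used against jammers by Marti and Studer [11]. Artificial noise is due to Goel and Negi [12]. Signaling through the energy received by a large array appears in [13], and the chaining of keys across rounds in [14]. The converse uses the covering bound of universal coding [15] and the method of [16], [17] for interactive key agreement.

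Section II describes the model. Section III gives the capacity result and the design. Sections IV and V evaluate the result, and Section VI concludes. The main proofs are in the appendices.

*Notation:* Logarithms are to base 2. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $[x]^+=\max\{x,0\}$. We write $[\mathbf A;\mathbf B]$ for $\mathbf A$ stacked above $\mathbf B$. Constants in $O(\cdot)$ depend only on the fixed system parameters. They do not depend on $N$, the code length, the protocol or the attack.

## II. System Model

A BS with $N$ antennas serves $K\ge1$ single-antenna users in the presence of an eavesdropper, Eve, with $N_e$ antennas. The channels $\mathbf H\in\mathbb C^{N\times K}$ and $\mathbf G\in\mathbb C^{N\times N_e}$ are reciprocal. They are constant over a block of $T\ge2$ symbols and independent between blocks. Unless stated otherwise, their entries are i.i.d. $\mathcal{CN}(0,1)$. The BS and the users do not know their realizations.

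### A. Uplink Transmission

A block begins with $\tau\in\{0,\dots,T\}$ uplink symbols. The users' signals are the columns of $\boldsymbol\Omega\in\mathbb C^{\tau\times K}$, and Eve sends $\mathbf S\in\mathbb C^{\tau\times N_e}$. The BS and Eve receive
$$\mathbf Y=\mathbf H\boldsymbol\Omega^H+\mathbf G\mathbf S^H+\mathbf W,\qquad \mathbf Z_u=\mathbf F\boldsymbol\Omega^H+\mathbf W_1. \tag{1}$$
Here $\mathbf F\in\mathbb C^{N_e\times K}$ is an arbitrary fixed matrix. All noise matrices are independent, with i.i.d. $\mathcal{CN}(0,1)$ entries.

### B. Downlink Transmission

In the remaining symbols the BS sends $\mathbf X\in\mathbb C^{N\times(T-\tau)}$ and Eve sends a jamming signal $\mathbf J$. The users and Eve receive
$$\mathbf U=\mathbf H^H\mathbf X+\mathbf F^H\mathbf J+\mathbf W_2,\qquad \mathbf Z_d=\mathbf G^H\mathbf X+\mathbf W_3. \tag{2}$$
Each user sees only its own row of $\mathbf U$.

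In every block, each column of $\boldsymbol\Omega$ has energy at most $P_U$, $\|\mathbf X\|_F^2\le P_B$, and $\|\mathbf S\|_F^2,\|\mathbf J\|_F^2\le P_E$. The three constants are arbitrary positive numbers.

### C. Protocols and Attacks

A protocol for $n$ blocks fixes the uplink lengths $\tau_1,\dots,\tau_n$ in advance. The BS holds independent uniform messages $M=(M_1,\dots,M_K)$, one for each user. The BS and the users share a key of $o(n)$ bits, and each has private randomness. Every transmitted signal may be any function of what its sender knows at that time.

Eve knows the protocol but not the key. At the start of each block she is told $\mathbf H$, $\mathbf G$ and $\mathbf W$. She may choose $\mathbf S$ at random from all her knowledge, including the whole of $\mathbf Z_u$ in the same block. She may choose $\mathbf J$ in the same way after seeing $\mathbf Z_d$. Let $\mathcal E$ denote her complete view.

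A sum rate, in bits per symbol, is achievable if the decoding error probability and $I(M;\mathcal E)$ tend to zero uniformly over all attacks. The supremum of these rates is $C(N)$. The limit $n\to\infty$ is taken first, with $N$ fixed.

*Remark 1:* Some initial key is necessary if $N_e\ge1$ and $P_E\ge P_U$. Without one, Eve can run the protocol of user $j$ on one antenna and remain silent in the downlink. The user and this imitation are then exchangeable, so Eve decodes $M_j$ as reliably as the user does.

## III. Secrecy Capacity and an Optimal Signal Design

### A. The Capacity

For a block with uplink length $\tau$, put
$$r=\min\{\tau,N_e\},\qquad k=\min\{K,\tau\},\qquad m=\min\{K,\tau-r\},$$
and define
$$f(\tau)=k\,(T-\tau),\qquad g(\tau)=m\left(T-N_e-\frac m2\right). \tag{3}$$

**Theorem 1.** For all $K$, $T$, $N_e$ and all positive energies,
$$d\log N-O(\log\log N)\le C(N)\le d\log N+O(1),$$
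where
$$d=\frac1T\max_{\pi}\ \min\big\{E_\pi[f(\tau)],\ E_\pi[g(\tau)]\big\} \tag{4}$$
and $\pi$ ranges over the distributions on $\{0,\dots,T\}$.

*Proof:* Combine Theorems 2 and 3 below. ∎

In units of $\log N$ bits, $f(\tau)$ is the amount that a block can deliver to the users, and $g(\tau)$ is the amount of new shared secret that it can create. The latter splits as
$$g(\tau)=m\left(\tau-r-\frac m2\right)+m\,(T-\tau). \tag{5}$$
The first term is created in the uplink and the second in the downlink.

**Theorem 2.** $C(N)\le d\log N+O(1)$. The bound holds even if the users cooperate, and Eve sends i.i.d. uplink signals and knows no channel.

*Proof:* See Appendix A. ∎

**Theorem 3.** Let the columns of $\mathbf H$ be independent with laws $\mathcal{CN}(\mathbf 0,\mathbf R_j)$, where $\operatorname{tr}\mathbf R_j=N$ and $\|\mathbf R_j\|\le c$. Let $\mathbf G$ be independent of $\mathbf H$ and the noise, with any law satisfying $E\|\mathbf G\|_F^2\le cN$. One protocol achieves the sum rate $d\log N-O(\log\log N)$ for all such laws and all attacks.

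*Proof:* See Appendix C. ∎

Thus $d$ is also the exact worst case over this class of correlated channels.

### B. Signal Design for One Block

Let $N$ be large, and put
$$\lambda=\log N,\qquad b=\lfloor\log(\sqrt N/\lambda^6)\rfloor,\qquad \Delta=2^{-b}.$$
A *real symbol* is an element of $\{0,\Delta,\dots,1-\Delta\}$. A *complex symbol* has real symbols as its real and imaginary parts. A real symbol carries $b=\frac12\log N-O(\log\lambda)$ bits.

Fix $\tau\ge1$ and note that $0\le k-m\le r$. We call $m$ users *shielded* and $k-m$ users *open*. The other users are silent, and we omit their columns.

*1) Pilots.* The users send
$$\boldsymbol\Omega=\alpha\mathbf Q\boldsymbol\Lambda,\qquad \boldsymbol\Lambda=\begin{bmatrix}\mathbf I_{r\times(k-m)}&\mathbf 0\\ \mathbf 0&\mathbf L\end{bmatrix}. \tag{6}$$
The constant $\alpha>0$ enforces the energy constraint, and $\mathbf I_{r\times(k-m)}$ consists of the first $k-m$ columns of $\mathbf I_r$. The unitary matrix $\mathbf Q$ is selected by $O(\log\lambda)$ secret bits, as specified in Appendix B.

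The matrix $\mathbf L$ is lower triangular of size $(\tau-r)\times m$, and each shielded user chooses one of its columns. A diagonal entry is one plus a real symbol, and an entry below the diagonal is a complex symbol. In total $\mathbf L$ carries $m(2\tau-2r-m)$ real symbols.

*2) Detection at the BS.* The BS computes
$$\widehat{\boldsymbol\Gamma}=\alpha^{-2}\mathbf Q^H\Big(\tfrac1N\mathbf Y^H\mathbf Y-\mathbf I\Big)\mathbf Q-\operatorname{diag}(\mathbf I_{k-m},\mathbf 0)+\operatorname{diag}(2\epsilon\mathbf I_r,\mathbf 0),$$
where $\epsilon=c_1\lambda/\sqrt N$ and $c_1$ is a large constant. It partitions this matrix after row and column $r$. It then selects the admissible $\widehat{\mathbf L}$ for which $\widehat{\mathbf L}\widehat{\mathbf L}^H$ is closest to the Schur complement
$$\widehat{\boldsymbol\Gamma}_{22}-\widehat{\boldsymbol\Gamma}_{21}\widehat{\boldsymbol\Gamma}_{11}^{-1}\widehat{\boldsymbol\Gamma}_{12}. \tag{7}$$
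If the inverse does not exist, it selects any admissible matrix.

*3) Downlink.* Each active user is sent $T-\tau$ complex symbols. Let $\mathbf V$ hold those of the shielded users, and put $\mathbf A_2=\widehat{\mathbf L}(\widehat{\mathbf L}^H\widehat{\mathbf L})^{-1}\mathbf V$.

Let $\mathbf A_1$ be an $r\times(T-\tau)$ matrix whose first $k-m$ rows hold the symbols of the open users. Its other rows hold fresh uniform complex symbols, which act as artificial noise. To every entry of $\mathbf A_1$ the BS adds an independent dither, uniform on a square $[0,N^{-1/2})^2$. It sends
$$\mathbf X=\frac{\mathbf Y\mathbf Q\mathbf A}{\lambda^2\sqrt N},\qquad \mathbf A=[\mathbf A_1;\mathbf A_2], \tag{8}$$
or zero if this matrix violates the energy constraint. Each user divides its output by $\alpha\sqrt N/\lambda^2$ and rounds to the nearest symbol.

We call $(\mathbf L,\mathbf V)$ the *secret symbols* of the block. By (5), they amount to $2g(\tau)$ real symbols. The downlink carries $2f(\tau)$ real symbols in all.

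**Lemma 1.** Assume the hypotheses of Theorem 3, and let $\mathbf Q$ be independent of the symbols and of the past. For every attack there is an event, on which we call the block *regular*, with the following properties.

(a) Given the past and all data symbols, with probability $1-O(\lambda^{-2})$ the block is regular and all data symbols are detected correctly.

(b) Suppose that the open users' symbols are uniform and independent of $(\mathbf L,\mathbf V)$ and of the past. Then Eve's observations in the block are a function of her past view and a variable $e$, and these also determine whether the block is regular. Moreover,
$$P(e\in\cdot\,,\ \text{regular}\mid\text{past view},\mathbf L,\mathbf V)\le\lambda^{O(1)}\,\nu_0(\cdot\mid\text{past view}),$$
where the probability kernel $\nu_0$ does not depend on $(\mathbf L,\mathbf V)$.

*Proof:* See Appendix B. ∎

### C. Key Recycling

The open users' symbols may be visible to Eve. The protocol therefore works in rounds. Each round encrypts its downlink payload with one-time pads and hashes its secret symbols into the pads of the next round. Delivery limits the rate to $E_\pi f$, and renewal of the pads limits it to $E_\pi g$. This explains the minimum in (4).

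*Remark 2:* The design never estimates Eve's channel. The beams in (8) are formed from the contaminated signal itself. Whatever Eve injects therefore steers the masking signal $\mathbf A_1$ towards her along with the data.

## IV. Special Cases

**Corollary 1.** $C(N)$ is unbounded in $N$ if and only if $N_e<T$.

*Proof:* If $N_e\ge T$, then $g\equiv0$ and Theorem 2 gives $C(N)=O(1)$. Otherwise $f(1)>0$ and $g(T)>0$, so $d>0$. ∎

**Corollary 2.** Let $K\le T/2$ and $N_e\le T$. Then $d$ equals its value $K(1-K/T)$ without an eavesdropper if and only if
$$K^2\ge N_e(2T-N_e). \tag{9}$$

*Proof:* The function $f$ has its unique maximum $K(T-K)$ at $\tau=K$. Hence there is no loss exactly when $g(K)\ge f(K)$. For $N_e<K$, we have $2(g(K)-f(K))=K^2-N_e(2T-N_e)$. For $K\le N_e\le T$, we have $g(K)=0$, and (9) fails as well. ∎

A fully loaded cell, with $K=T/2$, therefore loses nothing to first order against up to $(1-\sqrt3/2)T\approx0.134\,T$ hostile antennas. This holds even when the users and Eve have identical correlation matrices.

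**Corollary 3.** For a single user,
$$d=\Big(1-\frac1T\Big)\Big[1-\frac{2N_e}{2T-1}\Big]^+.$$

*Proof:* The cases $N_e=0$ and $N_e\ge T$ are immediate. Otherwise every $\tau$ is dominated by $1$ or by $N_e+1$. If the latter has probability $p$, then $E_\pi f=T-1-pN_e$ and $E_\pi g=p(T-N_e-\frac12)$. These are equal at $p=(T-1)/(T-\frac12)$. ∎

## V. Numerical Results

Table I evaluates (4) for $T=10$ and $K=5$. The last row is $\max_\tau m(T-\tau)$, the coefficient obtained from the shielded downlink streams alone.

**Table I.** Secure degrees of freedom per block.

| $N_e$ | 0 | 1 | 2 | 5 | 9 | 10 |
|---|---|---|---|---|---|---|
| $Td$ | 25 | 25 | 420/19 | 31/3 | 25/51 | 0 |
| Uplink lengths used | 5 | 5 | 5, 6 | 7, 8 | 5, 10 | – |
| Shielded streams alone | 25 | 20 | 16 | 6 | 0 | 0 |

The keys carried by the pilots remove the whole loss at $N_e=1$. At $N_e=9$ they are the only source of secrecy. These values are asymptotic coefficients, and we have not optimized the lower-order terms for moderate $N$.

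## VI. Conclusions

We have found the secure degrees of freedom of a massive MIMO cell against an arbitrary active eavesdropper. They depend on the numbers of users, hostile antennas and symbols per block, and not on the fixed attack power. The result concerns a single cell in which each block has one uplink phase followed by one downlink phase. Multi-cell networks, regimes in which $N_e$ or $T$ grows with $N$, and the removal of the $O(\log\log N)$ gap remain open.

## Appendix A: Proof of Theorem 2

### The attack

Eve is silent in the downlink. In the uplink she uses $r$ antennas, and we drop her other antennas from $\mathbf G$. Independently in each block she sends
$$\mathbf S=[\mathbf C_1^{1/2};\ \mathbf C_2\mathbf C_1^{-1/2}],$$
where $\mathbf C_1$ is an $r\times r$ Hermitian matrix and $\mathbf C_2$ is $(\tau-r)\times r$. The pair $(\mathbf C_1,\mathbf C_2)$ is uniform on a fixed small ball around $(c_0\mathbf I,\mathbf 0)$. We choose $c_0>0$ and the radius so that the energy constraint holds and $\mathbf C_1\succeq\frac{c_0}2\mathbf I$.

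The first $r$ columns of $\mathbf S\mathbf S^H$ are $[\mathbf C_1;\mathbf C_2]$. They contain $\kappa(r)$ real parameters, where $\kappa(j)=j(2\tau-j)$.

Put $\boldsymbol\Xi=[\mathbf H,\mathbf G,\mathbf W]$, $\boldsymbol\Phi=[\boldsymbol\Omega,\mathbf S,\mathbf I]$ and $\boldsymbol\Gamma=\boldsymbol\Phi\boldsymbol\Phi^H$, so that $\mathbf Y=\boldsymbol\Xi\boldsymbol\Phi^H$. The matrix $\boldsymbol\Xi$ is independent of $\boldsymbol\Phi$ and of the past. Given $\boldsymbol\Phi$, the rows of $\mathbf Y$ are i.i.d. Gaussian with covariance $\boldsymbol\Gamma$, and $\mathbf I\preceq\boldsymbol\Gamma\preceq O(1)\mathbf I$. In particular,
$$E\big\|\tfrac1N\mathbf Y^H\mathbf Y-\boldsymbol\Gamma\big\|_F^4=O(N^{-2}),\qquad E\|\mathbf Y\|_F^4=O(N^2). \tag{10}$$

### Step 1: The uplink

We show that, for every law of $\boldsymbol\Omega$,
$$I(\boldsymbol\Omega;\mathbf Y)\le m\Big(\tau-r-\frac m2\Big)\log N+O(1). \tag{11}$$

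The matrix $\boldsymbol\Gamma-\mathbf I$ is positive semidefinite, with rank at most $\rho=\min\{\tau,r+K\}=r+m$. It therefore has a bounded lower triangular factor of size $\tau\times\rho$ with real diagonal. Such a factor has $\kappa(\rho)$ real parameters. Rounding them gives $O(N^{\kappa(\rho)/2})$ covariance matrices $\boldsymbol\Gamma'\succeq\mathbf I$, one of which is within $O(N^{-1/2})$ of $\boldsymbol\Gamma$.

The divergence between the laws of $\mathbf Y$ under $\boldsymbol\Gamma$ and this $\boldsymbol\Gamma'$ is $O(N\|\boldsymbol\Gamma-\boldsymbol\Gamma'\|_F^2)=O(1)$. Comparing with the uniform mixture of the rounded laws gives
$$I(\boldsymbol\Omega,\mathbf S;\mathbf Y)\le\tfrac12\kappa(\rho)\log N+O(1).$$

By (10), the first $r$ columns of $\frac1N\mathbf Y^H\mathbf Y-\mathbf I-\boldsymbol\Omega\boldsymbol\Omega^H$ estimate $(\mathbf C_1,\mathbf C_2)$ with mean square error $O(1/N)$. The Gaussian maximum entropy bound then gives
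$$I(\mathbf S;\mathbf Y\mid\boldsymbol\Omega)\ge\tfrac12\kappa(r)\log N-O(1).$$
Subtracting proves (11), because $\kappa(r+m)-\kappa(r)=m(2\tau-2r-m)$.

### Step 2: The downlink

Write $\approx$ when the difference of two matrices has second moment $O(1)$.

Given the past, $\boldsymbol\Phi$ and $\mathbf Y$, the matrix $\boldsymbol\Xi^H$ has mean $\boldsymbol\Phi^H\boldsymbol\Gamma^{-1}\mathbf Y^H$. Its columns are independent, with covariance at most $\mathbf I$. Under this conditioning $\mathbf X$ is fixed and $\|\mathbf X\|_F^2\le P_B$. Hence
$$\boldsymbol\Xi^H\mathbf X\approx\boldsymbol\Phi^H\boldsymbol\Gamma^{-1}\mathbf Y^H\mathbf X.$$

Let $\widetilde{\boldsymbol\Gamma}$ be the Frobenius projection of $\frac1N\mathbf Y^H\mathbf Y$ onto the convex set of matrices $\succeq\mathbf I$. Then
$$\|\widetilde{\boldsymbol\Gamma}^{-1}-\boldsymbol\Gamma^{-1}\|\le\|\widetilde{\boldsymbol\Gamma}-\boldsymbol\Gamma\|_F\le\big\|\tfrac1N\mathbf Y^H\mathbf Y-\boldsymbol\Gamma\big\|_F.$$
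Let $\boldsymbol\Theta$ be $\widetilde{\boldsymbol\Gamma}^{-1}\mathbf Y^H\mathbf X$ with its entries rounded to Gaussian integers. This $\tau\times(T-\tau)$ matrix is known to the BS. By (10) and the Cauchy–Schwarz inequality, $\boldsymbol\Theta\approx\boldsymbol\Gamma^{-1}\mathbf Y^H\mathbf X$. Consequently,
$$\mathbf U\approx\boldsymbol\Omega^H\boldsymbol\Theta,\qquad \mathbf Z_d\approx\mathbf S^H\boldsymbol\Theta,\qquad E\|\boldsymbol\Theta\|_F^2=O(N).$$

Split $\boldsymbol\Theta=[\boldsymbol\Theta_1;\boldsymbol\Theta_2]$ after row $r$. Then $\boldsymbol\Theta_1\approx\mathbf C_1^{-1/2}\mathbf Z_d-\mathbf C_1^{-1}\mathbf C_2^H\boldsymbol\Theta_2$. Maximum entropy bounds now give
$$h(\mathbf U\mid\boldsymbol\Omega,\boldsymbol\Theta)-h(\mathbf W_2)\le O(1), \tag{12}$$
$$h(\mathbf U)-h(\mathbf W_2)\le K(T-\tau)\log N+O(1), \tag{13}$$
$$H(\boldsymbol\Theta)\le\tau(T-\tau)\log N+O(1), \tag{14}$$
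$$H(\boldsymbol\Theta\mid\mathbf S,\mathbf Z_d)\le(\tau-r)(T-\tau)\log N+O(1). \tag{15}$$

### Step 3: Two bounds on the rate

Let $\mathcal A_i$ be the view of the BS after block $i$, and let $\mathcal B_i$ be the joint view of the users. These include the key and the private randomness, and $\mathcal A_0$ includes $M$. Thus $\mathcal A_i=(\mathcal A_{i-1},\mathbf Y_i)$, $\mathcal B_i=(\mathcal B_{i-1},\mathbf U_i)$, and $\boldsymbol\Omega_i$ is a function of $\mathcal B_{i-1}$.

For an achievable sum rate $R$, Fano's inequality gives $nTR\le I(M;\mathcal B_n)+o(n)$.

For the first bound,
$$I(M;\mathcal B_n)=\sum_iI(M;\mathbf U_i\mid\mathcal B_{i-1})\le\sum_i\big[h(\mathbf U_i\mid\boldsymbol\Omega_i)-h(\mathbf W_{2,i})\big].$$
Use (13) when $\tau_i\ge K$, and use (12) and (14) otherwise. This yields
$$nTR\le\sum_if(\tau_i)\log N+O(n). \tag{16}$$

For the second bound, let $D_i=\boldsymbol\Theta_i$ if $\tau_i\le N_e+K$, and let $D_i$ be constant otherwise. Since $I(M;D^n)\le I(M;\mathcal E)+H(D^n\mid\mathcal E)$, secrecy implies
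$$nTR\le\Psi_n+H(D^n\mid\mathcal E)+o(n),\qquad \Psi_i=I(\mathcal A_i;\mathcal B_i\mid D^i). \tag{17}$$
The value $\Psi_0$ is the length of the key, which is $o(n)$. Because $D_i$ is a function of $\mathcal A_i$,
$$\begin{aligned}
\Psi_i&\le I(\mathcal A_i;\mathcal B_{i-1}\mid D^{i-1})+I(\mathcal A_i;\mathbf U_i\mid\mathcal B_{i-1},D^i)\\
&\le\Psi_{i-1}+I(\boldsymbol\Omega_i;\mathbf Y_i)+h(\mathbf U_i\mid\boldsymbol\Omega_i,D_i)-h(\mathbf W_{2,i}).
\end{aligned}$$
The second line uses the Markov chain $(\mathcal A_{i-1},\mathcal B_{i-1})-\boldsymbol\Omega_i-\mathbf Y_i$.

There are two cases.

- If $\tau_i\le N_e+K$, then $m=\tau_i-r$. The downlink term in $\Psi_i$ is $O(1)$ by (12). By (15), the block contributes at most $m(T-\tau_i)\log N+O(1)$ to $H(D^n\mid\mathcal E)$.
- If $\tau_i>N_e+K$, then $m=K$. The block contributes nothing to $H(D^n\mid\mathcal E)$. By (13), its downlink term is at most $m(T-\tau_i)\log N+O(1)$.

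Adding (11) and using (5), we obtain
$$nTR\le\sum_ig(\tau_i)\log N+O(n). \tag{18}$$
Taking $\pi$ to be the empirical distribution of $\tau_1,\dots,\tau_n$ in (16) and (18) proves the theorem. ∎

## Appendix B: Proof of Lemma 1

We use the following fact twice. If $\|\boldsymbol\xi\|_F=O(1)$, the density of $\boldsymbol\xi$ plus standard Gaussian noise is at most a constant times the $\mathcal{CN}(\mathbf 0,2\mathbf I)$ density. This follows from
$$\|\mathbf z-\boldsymbol\xi\|_F^2\ge\tfrac12\|\mathbf z\|_F^2-\|\boldsymbol\xi\|_F^2. \tag{19}$$
Conditions on empty matrices, which occur when $r=0$ or $m=0$, are understood to hold.

### The rotation

For a $\tau\times r$ matrix $\mathbf E$ with orthonormal columns, write $\mathbf Q^H\mathbf E=[\mathbf E_1;\mathbf E_2]$, with $\mathbf E_1$ square. We need a law for $\mathbf Q$ such that, for every $\mathbf E$,
$$P\big(\sigma_{\min}(\mathbf E_1)<\lambda^{-2}\big)=O(\lambda^{-2}). \tag{20}$$

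If $\mathbf Q$ is Haar distributed, then $\mathbf Q^H\mathbf E$ has the law of $\mathbf N(\mathbf N^H\mathbf N)^{-1/2}$ for a standard Gaussian $\tau\times r$ matrix $\mathbf N$. We have $P(\|\mathbf N\|>\lambda)=O(\lambda^{-2})$.

The top square block of $\mathbf N$ has a singular value below $s$ with probability at most $r^2s^2$. Indeed, one of its rows must then lie within $s\sqrt r$ of the span of the others. Taking $s=2/\lambda$ shows that $\sigma_{\min}(\mathbf E_1)\ge2\lambda^{-2}$ with probability $1-O(\lambda^{-2})$.

Round $\mathbf Q$ to a $\lambda^{-2}$-net of the unitary group, which has $\lambda^{O(1)}$ points. Then round the probabilities to dyadic numbers, with total error at most $\lambda^{-2}$. The resulting law satisfies (20) and is generated by $O(\log\lambda)$ uniform bits.

### Regular blocks

Choose $\mathbf E$ measurably from $\mathbf S$ so that its range contains that of $\mathbf S$. Call the block regular if $\sigma_{\min}(\mathbf E_1)\ge\lambda^{-2}$ and each of
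$$\mathbf H^H\mathbf H-N\mathbf I,\quad \mathbf W^H\mathbf W-N\mathbf I,\quad \mathbf H^H\mathbf W,\quad \mathbf H^H\mathbf G,\quad \mathbf G^H\mathbf W,\quad \mathbf G \tag{21}$$
has norm at most $\lambda\sqrt N$. All six matrices have second moment $O(N)$. The second condition therefore fails with probability $O(\lambda^{-2})$.

Eve's signal depends on $\mathbf Q$ only through $\mathbf Z_u$, whose conditional mean is bounded. By (19), the first condition fails with at most a constant times the probability that it would have if $\mathbf Z_u$ were an independent $\mathcal{CN}(\mathbf 0,2\mathbf I)$ variable. That probability is $O(\lambda^{-2})$ by (20).

In a regular block, put $\mathbf B=\mathbf E_2\mathbf E_1^{-1}$. Then
$$\mathbf Q^H\mathbf S=[\mathbf I;\mathbf B]\,\mathbf C_0\quad\text{for some }\mathbf C_0,\qquad \|\mathbf B\|\le\lambda^2. \tag{22}$$

### Proof of (a)

Consider a regular block. Expanding $\mathbf Y^H\mathbf Y$ and using (21) and (22) gives
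$$\widehat{\boldsymbol\Gamma}=\operatorname{diag}(\mathbf 0,\mathbf L\mathbf L^H)+[\mathbf I;\mathbf B]\boldsymbol\Sigma[\mathbf I;\mathbf B]^H+\operatorname{diag}(2\epsilon\mathbf I_r,\mathbf 0)+\mathbf D.$$
Here $\boldsymbol\Sigma=\alpha^{-2}N^{-1}\mathbf C_0\mathbf G^H\mathbf G\mathbf C_0^H\succeq\mathbf 0$, and $\|\mathbf D\|\le\epsilon$ if $c_1$ is large enough.

The Schur complement (7) is unchanged by congruence with
$$\mathbf M=\begin{bmatrix}\mathbf I&\mathbf 0\\-\mathbf B&\mathbf I\end{bmatrix}.$$
After this congruence, the upper left block is at least $\epsilon\mathbf I$. The off-diagonal blocks have norm at most $3\epsilon\|\mathbf M\|$. The lower right block is within $3\epsilon\|\mathbf M\|^2$ of $\mathbf L\mathbf L^H$. Hence (7) differs from $\mathbf L\mathbf L^H$ by at most
$$12\epsilon\|\mathbf M\|^2=O(\lambda^5/\sqrt N).$$
This estimate needs no lower bound on the eigenvalues of $\boldsymbol\Sigma$.

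All admissible $\mathbf L$ lie in a fixed compact set of triangular matrices with diagonal entries at least one. On this set, $\mathbf L$ is a Lipschitz function of $\mathbf L\mathbf L^H$, since it is recovered by a Cholesky factorization and a triangular solve. Distinct admissible matrices therefore have Gram matrices at least a constant times $\Delta\ge\lambda^6/\sqrt N$ apart. It follows that $\widehat{\mathbf L}=\mathbf L$ for large $N$.

We have $\|\mathbf A\|=O(1)$ and $\|\mathbf Y\|=O(\lambda\sqrt N)$, so (8) meets the energy constraint. By (21),
$$\mathbf H^H\mathbf X=\frac{\alpha\sqrt N}{\lambda^2}\boldsymbol\Lambda^H\mathbf A+O(1/\lambda).$$
The rows of $\boldsymbol\Lambda^H\mathbf A$ are the users' symbols, up to the dither. The jamming term is $O(1)$, and $\|\mathbf W_2\|\le\lambda$ with probability $1-O(\lambda^{-2})$. After scaling, the total error is $O(\lambda^3/\sqrt N)$, which is less than $\Delta/2$. This proves (a).

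### Proof of (b)

In a regular block, (8) and (22) give
$$\mathbf Z_d=\frac{\mathbf G^H\mathbf G\mathbf C_0^H}{\lambda^2\sqrt N}\,\boldsymbol\zeta+\mathbf Z',$$
where
$$\boldsymbol\zeta=\mathbf A_1+\mathbf B^H\mathbf A_2,\qquad \mathbf Z'=\frac{\mathbf G^H(\mathbf H\boldsymbol\Omega^H+\mathbf W)\mathbf Q\mathbf A}{\lambda^2\sqrt N}+\mathbf W_3.$$
Let $e$ consist of $\mathbf H,\mathbf G,\mathbf W,\mathbf Q,\mathbf Z_u$ and Eve's private randomness. Append $(\boldsymbol\zeta,\mathbf Z')$ if the block is regular, and $\mathbf Z_d$ otherwise.

Condition on the past view and on $(\mathbf L,\mathbf V)$. We bound three successive conditional densities on the regular event.

- By (19), the density of $\mathbf Z_u$ is at most a constant times a fixed Gaussian density.
- The entries of $\mathbf A_1$ are independent of the preceding variables and of each other. Each has density at most $N\Delta^2\le4\lambda^{12}$. Since $\mathbf B^H\mathbf A_2$ is already determined, $\boldsymbol\zeta$ has density at most $\lambda^{O(1)}$. It lies in a fixed ball of radius $O(\lambda^2)$, so its law is at most $\lambda^{O(1)}$ times the uniform law on that ball.
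- Given also $\boldsymbol\zeta$, the mean of $\mathbf Z'$ is bounded by (21), so (19) applies again.

Let $\nu_0$ use these three reference laws, together with the true laws of $\mathbf H,\mathbf G,\mathbf W,\mathbf Q$ and Eve's randomness. Complete it arbitrarily on irregular blocks. Multiplying the three bounds proves (b). ∎

## Appendix C: Proof of Theorem 3

Assume $d>0$. Let $\pi$ attain (4), and put $\bar f=E_\pi f$ and $\bar g=E_\pi g$. The protocol has $n$ rounds of $n$ blocks each.

In a round, $n\pi(\tau)+O(1)$ blocks have uplink length $\tau$. Among blocks of the same length, the roles rotate cyclically over the users. Each user then receives $2n\bar f/K+O(1)$ real downlink symbols. Its share $w_j$ of the secret symbols consists of $2n\bar g/K+O(1)$ real symbols, which we regard as a bit string. Below, $\gamma>0$ may depend on $N$ but not on $n$ or the attack.

### Step 1: Error control

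For each user and each direction, treat the symbols of one block as a letter from an alphabet of size $N^{O(1)}$. A Hamming ball of radius $2n/\lambda$ contains at most $2^nN^{O(n/\lambda)}=2^{O(n)}$ words. The greedy construction therefore gives a code with minimum distance above $2n/\lambda$ that contains a fraction $2^{-O(n)}$ of all words. We take its size to be a power of two.

Suppose that, in one round, all uplink codewords, downlink codewords and rotation bits are uniform, mutually independent, and independent of Eve's past view. By Lemma 1(a) and the Azuma–Hoeffding inequality, except with probability $2^{-\gamma n}$, at most $n/\lambda$ blocks are irregular or contain an error. In that case all codewords are decoded correctly.

### Step 2: Key extraction

Let $w=(w_1,\dots,w_K)$. Let $\bar e$ consist of Eve's past view and the variables $e$ of all blocks in the round.

First consider an uncoded experiment, with the same attack, in which all data symbols are independent and uniform. Lemma 1(b) bounds the conditional law of $e$ on regular blocks. On irregular blocks, that law is at most $N^{O(1)}$ times its average $\nu_1$ over the block's secret symbols. Multiply these bounds over the blocks, using the reference kernel $(\nu_0+\nu_1)/2$.

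On the event that at most $n/\lambda$ blocks are irregular, the joint law of $(w,\bar e)$ is then at most
$$2^n\lambda^{O(n)}N^{O(n/\lambda)}\ \mathrm{unif}\otimes\nu,$$
where $\nu$ is a probability measure.

The law of the coded experiment is at most $2^{O(n)}$ times that of the uncoded one, because the codes contain a fraction $2^{-O(n)}$ of all words. Hence the law $\mu$ of $(w,\bar e)$ in the coded experiment, restricted to the same event, satisfies
$$\mu\le2^\delta\,\mathrm{unif}\otimes\nu,\qquad \delta=O(n\log\lambda). \tag{23}$$
By Step 1, the omitted mass is at most $2^{-\gamma n}$.

We use the leftover hash lemma [18] in the following form. Let a subprobability law of an $\ell_0$-bit string and side information satisfy a bound of the form (23). Apply an independent two-universal hash with $\ell$ output bits. Then, on average over the hash, the $L^1$ distance from a uniform output independent of the side information is at most $2^{(\ell-\ell_0+\delta)/2}$.

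Give each user an independent Toeplitz hash, specified by $O(n\log N)$ bits, and put
$$\ell=\Big\lfloor\frac nK\big(\min\{\bar f,\bar g\}\log N-c_2\log\lambda\big)\Big\rfloor.$$
For a large constant $c_2$, this is at most the index length of each downlink code. It is also at most the length of each $w_j$ minus $\delta+n$.

Apply the lemma to each $w_j$ in turn, with $\bar e$ and the other users' strings as side information. The $K$ hash values are jointly within $O(2^{-\gamma n}+2^{-n/2})$ in total variation of uniform strings independent of $\bar e$ and of the hash functions. By Step 1, the BS and user $j$ compute the same value, except with probability $2^{-\gamma n}$.

### Step 3: Chaining

The initial key consists of the hash functions, the rotation bits of the first round, and one $\ell$-bit pad for each user. In each round the terminals proceed as follows.

1. The BS draws fresh rotation bits for the next round. There are $O(n\log\lambda)$ of them.
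2. For each user, it forms an $\ell$-bit payload from these bits and a new part of that user's message.
3. It adds the user's pad modulo two and appends fresh random bits to obtain a downlink codeword index.
4. The users choose their uplink codewords uniformly, and the $n$ blocks are transmitted.
5. The hash values of Step 2 become the next pads.

Call the state at the start of a round *ideal* if the terminals agree on their keys and the following variables are uniform and mutually independent, and independent of Eve's view: the current pads, the current rotation bits, the hash functions, and the whole message $M$. The initial state is ideal.

Start a round in an ideal state. The pads make the downlink indices uniform and independent, so Steps 1 and 2 apply. They also make the transmissions of the round, together with Eve's past view, independent of $M$, the next rotation bits and the hash functions. Thus, up to an exponentially small error in total variation, all payloads are delivered correctly and the next state is ideal.

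By the triangle inequality over the $n$ rounds, the decoding error probability is exponentially small in $n$. So is the total variation distance of $(M,\mathcal E)$ from a pair of independent variables with $M$ uniform. Since $M$ has $O(n^2\log N)$ bits, continuity of conditional entropy gives $I(M;\mathcal E)\to0$. All bounds are uniform over attacks.

The initial key has $O(n\log N)$ bits and the protocol uses $n^2$ blocks, so the key rate tends to zero. The sum rate is at least
$$\frac{K\big(\ell-O(n\log\lambda)\big)}{nT}=d\log N-O(\log\log N).$$
This completes the proof. ∎
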